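# Optimal Stochastic Lot Scheduling in Heavy Traffic

Claude

*Autonomous unpublished manuscript*

**Abstract**—One machine makes $N$ products to stock. Demand and production times are random, shortages are backordered, and changeovers take time and money. This is the stochastic economic lot scheduling problem. Markowitz, Reiman and Wein approximated it in heavy traffic by restricting the machine to a fixed cyclic order and assuming a separation of time scales. We remove both the restriction and the assumption. At load $1-\delta$, the minimum average cost over all online policies is $(g^*+o(1))/\delta$, where $g^*$ is determined by a scalar first-order differential inequality. A finite table of production cycles, indexed by total inventory, together with one idling level, comes arbitrarily close to this cost. We show that the earlier approximation is exact within the cyclic class, and among all policies for two products or for identical products. With three products, cyclic policies can lose an unbounded factor. For many heterogeneous products, an explicit square-root rule determines $g^*$ up to a vanishing relative error.

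**Index Terms**—Stochastic economic lot scheduling; make-to-stock queue; setup times; heavy traffic; averaging principle; threshold policy.

## I. INTRODUCTION

The *stochastic economic lot scheduling problem* (SELSP) asks how a single machine should share its time among several products with random demand [1], [2]. Long production runs save changeovers, but they build up stock of one product while the others run short. When changeovers take time, they also consume the capacity needed to recover from a surge in demand. The state contains one inventory level per product, and no usable description of the optimal policy is known in general.

The tradeoff matters most when the machine is heavily loaded. In this regime Markowitz, Reiman and Wein [3] proposed an approximation based on two time scales. Total inventory moves slowly, like a controlled diffusion, while its division among the products moves quickly along a deterministic cycle. They assumed this separation, and they considered only policies that visit the products in a fixed cyclic order. This leaves two questions. Is the approximation asymptotically exact? What is the optimal cost when the order is free? We answer both.

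### A. Contributions

- We determine the heavy-traffic limit of the optimal cost over all online policies (Theorem 1). The result holds for any number of products, with sequence-dependent setup times and setup costs present together.
- We prove that the approximation of [3] gives the exact limit among cyclic policies. It is also the unrestricted limit for two products and for identical products (Theorem 2).
- We show that cyclic policies can lose an unbounded factor with three products (Theorem 3).
- We give an explicit expression that determines the limit within a factor $1+O(N^{-1/3})$ for $N$ products of comparable size (Theorem 4).
- We construct asymptotically near optimal policies (Theorem 5).

### B. Paper Organization

Section II reviews earlier work and Section III describes the model. Section IV states the results and the policy. Section V gives an example and Section VI concludes. The remaining proofs are in the Appendix.

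## II. RELATED WORK

Most work on the SELSP optimizes within a class of policies, such as recovery of a target schedule [4] or periodic base-stock rules [5]. Surveys appear in [1], [2]. The heavy-traffic problem without setups was analyzed by Wein [6].

The separation of time scales comes from Coffman, Puhalskii and Reiman [7], [8], who proved it for two queues under exhaustive service. Reiman and Wein [9] assumed it for other policies in a make-to-order queue. The closest work to ours is [3], which made the same assumption for the SELSP and treated setup costs and setup times separately. The scaling, the reduced diffusion problem and the placement of cyclic schedules used below are due to [3]. To our knowledge, no lower bound matching that approximation has been proved, even for two products. Fluid bounds for make-to-order systems with setups appear in [10], and fluid-scale optimality for large switchover times in [11].

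Several of our tools are familiar. Representing fast dynamics by a limit Hamiltonian is standard in singularly perturbed control [12], and first-order equations for drift control appear in [13]. The function $H^{\rm ind}$ below is a version of the independent-solution bound for deterministic lot scheduling [14], with a multiplier on setup time [15] and with backorders [16].

## III. SYSTEM MODEL

There are $N\ge2$ products. The production times of product $i$ are i.i.d. and positive, with mean $m_i$, variance $\varsigma_i^2$ and finite fourth moment. They are independent across products and independent of demand. We write $|\cdot|$ for the $\ell_1$ norm and $e_i$ for the unit vectors.

Cumulative demand at time $t$ is $D((1-\delta)t)$, where $D$ is a nondecreasing $\mathbb Z_+^N$-valued process with $D(0)=0$ and rate vector $\lambda>0$. We put $\rho_i=\lambda_im_i$ and assume $\sum_i\rho_i=1$, so the load is $1-\delta$.

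Let $D$ be adapted to $(\mathcal D_t)$. For a finite stopping time $u$, put $\Xi_u(t)=D(u+t)-D(u)-\lambda t$. We assume that for some constants $C_D$ and $\sigma_D^2$, almost surely,

$$
\begin{aligned}
&|\mathbb E[\Xi_u(t)\mid\mathcal D_u]|\le C_D,\\
&|\mathbb E[(m\cdot\Xi_u(t))^2\mid\mathcal D_u]-\sigma_D^2t|\le C_D(1+\sqrt t),\\
&\mathbb E[\sup_{s\le t}|\Xi_u(s)|^4\mid\mathcal D_u]\le C_D(1+t^2).
\end{aligned}\tag{1}
$$

This covers compound Poisson demand with finite fourth moments and irreducible finite-state Markovian arrival processes. It also covers independent renewal processes whose residual lifetimes have uniformly bounded conditional fourth moments. Define

$$\sigma^2=\sigma_D^2+\sum_i\lambda_i\varsigma_i^2,\qquad a=\sigma^2/2,$$

and assume $a>0$.

The allowed changeovers form a strongly connected directed graph $\mathcal E$ on the products. The complete graph gives the unrestricted problem, and a directed ring gives the *cyclic* policies of [3]. A changeover $(i,j)$ takes time $s_{ij}\ge0$ and costs $k^\delta_{ij}/\delta^2$, where $k^\delta_{ij}\to k_{ij}\ge0$. This is the scale at which setup costs compete with inventory costs. Fixed setup costs correspond to $k_{ij}=0$.

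Let $X_i(t)$ be $m_i$ times the net inventory of product $i$. The system starts with $X=0$, set up for product 1. Inventory costs accrue at rate $h(X)$, where

$$h(x)=\sum_i(h_ix_i^++b_ix_i^-),\qquad h_i,b_i>0 .$$

Put $h_*=\min_ih_i$ and $b_*=\min_ib_i$, and label the products so that $b_1=b_*$. Let $\ell$ and $L$ be the smallest and largest of all the $h_i$ and $b_i$.

**Definition 1.** A policy is *online* if, whenever the machine is free, it chooses to produce a unit, to idle or to change over, using only past demand information, the production times of units already started, and independent randomization. Units and changeovers are not interrupted, and finitely many actions occur in finite time.

Let $J_\delta(\pi)$ be the limsup of the expected cost per unit time under $\pi$. Our goal is to find

$$J_\delta^*=\inf_{\pi\ \mathrm{online}}J_\delta(\pi).$$

We work in *scaled units*, $x(t)=\delta X(t/\delta)$. A changeover then lasts $\delta s_{ij}$, and

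$$\delta J_\delta(\pi)=\limsup_{t\to\infty}\frac1t\,\mathbb E\Big[\int_0^th(x(u))\,du+\sum_{\text{changeovers begun by }t}k^\delta_{ij}\Big].\tag{2}$$

## IV. MAIN RESULTS

We first describe the fast motion.

**Definition 2.** A *schedule* consists of a starting point in $\mathbb R^N$ and runs $(i_0,t_0),\dots,(i_n,t_n)$, with $t_l\ge0$ and $(i_{l-1},i_l)\in\mathcal E$. Its path $z$ has velocity $e_{i_l}-\rho$ during run $l$. The *level* $\sum_iz_i$ is constant along the path. A *cycle* is a schedule with $i_n=i_0$, duration $\tau>0$ and a closed path. Its cost rate and setup rate are

$$c=\frac1\tau\Big(\int_0^\tau h(z)\,dt+\sum_lk_{i_{l-1}i_l}\Big),\qquad \beta=\frac1\tau\sum_ls_{i_{l-1}i_l}.$$

For a level $w$ and a price $p\ge0$ of machine time, let

$$H(w,p)=\inf\{c+p\beta:\ \text{cycles of level }w\}.$$

The slow motion enters through one inequality.

**Definition 3.** A number $\gamma$ is *feasible for $H$* if some compactly supported Lipschitz function $p\ge0$ satisfies

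$$a\,p'(w)+p(w)+\gamma\le H(w,p(w))\quad\text{for a.e. }w.\tag{3}$$

Let $g(H)$ be the supremum of the feasible numbers, and put $g^*=g(H)$.

**Theorem 1.** *The constant $g^*$ is finite, and $\lim_{\delta\downarrow0}\delta J_\delta^*=g^*$.*

*Proof:* See Appendix B. ∎

The constant has the following interpretation. Let $B$ be a standard Brownian motion, and let

$$dW=(1-\beta_t)\,dt+\sigma\,dB-dI .$$

At each time, a controller chooses a cycle of level $W_t$, with rates $(c_t,\beta_t)$. It also chooses the nondecreasing idleness process $I$.

**Corollary 1.** *The minimum long-run average of $\mathbb E c_t$ is $g^*$. If all setup times are zero, then*

$$g^*=\min_{w}\int_0^\infty H(w-y,0)\,\frac{e^{-y/a}}a\,dy.\tag{4}$$

*Proof:* See Appendix C. ∎

### A. Cyclic Policies

For $-b_*\le\theta\le h_*$, define

$$A_i(\theta)=\frac{\rho_i(1-\rho_i)(h_i-\theta)(b_i+\theta)}{2(h_i+b_i)},\qquad A=\sum_iA_i .$$

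All maxima over $\theta$ are taken over this interval.

**Theorem 2.** *Let $\mathcal E$ be a ring with total setup cost $k$ and total setup time $s$. Then the infimum defining $H$ can be restricted to cycles that go around the ring once, and*

$$H(w,p)=\max_\theta\Big\{\theta w+2\sqrt{A(\theta)(k+ps)}\Big\}.\tag{5}$$

*The same formula holds for the unrestricted problem if $N=2$. It also holds if all products have the same $\rho_i,h_i,b_i$ and every changeover has cost $k/N$ and duration $s/N$.*

*Proof:* See Appendix D. ∎

With single-round cycles, the diffusion problem of Corollary 1 is the approximation of [3]. Theorems 1 and 2 therefore prove that approximation exact in these cases. If $h_i=h_*$ and $b_i=b_*$ for all $i$, then (5) becomes

$$H(w,p)=\frac{h_*-b_*}2\,w+\frac{h_*+b_*}2\sqrt{w^2+\frac{2(1-\sum_i\rho_i^2)(k+ps)}{h_*+b_*}}.$$

In general, however, the restriction to a ring is costly.

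**Theorem 3.** *For $N=3$, the ratio of the best cyclic limit to the unrestricted limit is unbounded over problem instances.*

*Proof:* See Section V. ∎

### B. The Many-Product Case

Let $\mathcal E$ be complete, with $k_{ij}=k_j$ and $s_{ij}=s_j$. Define

$$H^{\rm ind}(w,p)=\max_\theta\Big\{\theta w+2\sum_i\sqrt{A_i(\theta)(k_i+ps_i)}\Big\}.$$

This is the cost obtained if each product runs at its own frequency $\sqrt{A_i(\theta)/(k_i+ps_i)}$ and conflicts for the machine are ignored.

**Theorem 4.** *Suppose that $0<\alpha\le1$ and that, for every $i$,*

$$\rho_i\le\tfrac12,\qquad\sqrt{\rho_ik_i}\le\alpha\sum_j\sqrt{\rho_jk_j},\qquad\sqrt{\rho_is_i}\le\alpha\sum_j\sqrt{\rho_js_j}.$$

*Then*

$$g(H^{\rm ind})\le g^*\le\big(1+18(L/\ell)\,\alpha^{1/3}\big)\,g(H^{\rm ind}).$$

*Proof:* See Appendix E. ∎

For $N$ products of comparable size, one can take $\alpha=O(1/N)$.

### C. An Algorithm for Finding Near Optimal Policies

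The policy is read from a table, which is built by integrating a scalar differential equation.

**Lemma 1.** *For every $\gamma>g^*$ there are a level $w^*$, a smooth function $p\ge0$, and cycles $\Gamma(w)$, $w\le w^*$, with the following properties.*

1. *The function $p$ vanishes on $[w^*,\infty)$ and is affine on a left half-line.*
2. *The cycle $\Gamma(w)$ starts at $we_1$ with product 1. Up to translation along $e_1$, it is constant on each of finitely many intervals.*
3. *Its rates satisfy $c(w)+p(w)\beta(w)\le ap'(w)+p(w)+\gamma$.*
4. *The idling level satisfies $g^*<H(w^*,0)<\gamma$.*

*Proof:* See Appendix F. ∎

Thus, as $\gamma\downarrow g^*$, the cost of the cheapest cycle at the idling level tends to the optimal cost.

Fix $T\ge1$, and repeat each cycle in the table until its duration is at least $T$. This does not change $c$ or $\beta$.

**Algorithm 1.** Repeat the following *epoch*, in scaled units.

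1. Observe $x$. Put $w=\sum_ix_i$, $\bar w=\min(w,w^*)$ and $d=x-\bar we_1$.
2. Idle for time $\iota=w-\bar w$.
3. Put $y=d-\iota\rho$ and $\kappa=\max_iy_i/\rho_i$. In $\Gamma(\bar w)$, lengthen the first run of each product $i$ by $\kappa\rho_i-y_i\ge0$.
4. Execute the runs in order. A run of product $i$ of length $t$ becomes a lot of $\lceil t/(\delta m_i)\rceil$ units.

**Theorem 5.** *The policy $\pi$ of Algorithm 1 satisfies*

$$\limsup_{\delta\downarrow0}\delta J_\delta(\pi)\le\gamma+C/T$$

*for all large $T$, where $C$ does not depend on $T$.*

*Proof:* See Appendix G. ∎

## V. NUMERICAL EXAMPLE

Take three products with independent Poisson demands, deterministic unit production times, $h_i=b_i=1$, and no setup times. Then $a=1/2$. For an integer $n\ge1$, let

$$\rho=\frac{(n,n,1)}{2n+1},\qquad(k_1,k_2,k_3)=(1,1,n).$$

Start at the origin, run the pair of products $(1,2)$ a total of $n$ times, and then run product 3. Give every run length one. Along this cycle, $|z_1|\le7/6$, $|z_2|\le1/2$ and $|z_3|\le1$. Setups cost less than $3/2$ per unit time. Hence $H(w,0)\le9/2+|w|$, and (4) gives $g^*\le5$.

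For either ring, $A(0)\ge1/9$, so (5) gives $H\ge\frac23\sqrt n$. This number is feasible with $p=0$. The ratio of the two limits is therefore at least $2\sqrt n/15$, which exceeds 13 at $n=10^4$. This proves Theorem 3.

## VI. CONCLUSION

We have determined the first-order optimal cost of the SELSP in heavy traffic and constructed policies that approach it. Total inventory selects a price for machine time, the price selects a cycle, and one threshold governs idling. A fixed cyclic order is asymptotically optimal for two products or for identical products, but not in general.

We have not established a rate of convergence in $\delta$. Outside the cases of Theorems 2 and 4, evaluating $H$ still requires solving a deterministic lot scheduling problem.

## REFERENCES

[1] C. R. Sox, P. L. Jackson, A. Bowman and J. A. Muckstadt, "A review of the stochastic lot scheduling problem," *Int. J. Prod. Econ.*, vol. 62, 1999.

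[2] E. M. M. Winands, I. J. B. F. Adan and G. J. van Houtum, "The stochastic economic lot scheduling problem: A survey," *Eur. J. Oper. Res.*, vol. 210, 2011.

[3] D. M. Markowitz, M. I. Reiman and L. M. Wein, "The stochastic economic lot scheduling problem: Heavy traffic analysis of dynamic cyclic policies," *Oper. Res.*, vol. 48, 2000.

[4] G. Gallego, "Scheduling the production of several items with random demands in a single facility," *Manage. Sci.*, vol. 36, 1990.

[5] A. Federgruen and Z. Katalan, "The stochastic economic lot scheduling problem: Cyclical base-stock policies with idle times," *Manage. Sci.*, vol. 42, 1996.

[6] L. M. Wein, "Dynamic scheduling of a multiclass make-to-stock queue," *Oper. Res.*, vol. 40, 1992.

[7] E. G. Coffman, A. A. Puhalskii and M. I. Reiman, "Polling systems with zero switchover times: A heavy-traffic averaging principle," *Ann. Appl. Probab.*, vol. 5, 1995.

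[8] E. G. Coffman, A. A. Puhalskii and M. I. Reiman, "Polling systems in heavy traffic: A Bessel process limit," *Math. Oper. Res.*, vol. 23, 1998.

[9] M. I. Reiman and L. M. Wein, "Dynamic scheduling of a two-class queue with setups," *Oper. Res.*, vol. 46, 1998.

[10] W.-M. Lan and T. L. Olsen, "Multiproduct systems with both setup times and costs: Fluid bounds and schedules," *Oper. Res.*, vol. 54, 2006.

[11] Y. Hu, J. Dong and O. Perry, "Asymptotic optimality of the binomial-exhaustive policy for polling systems with large switchover times," *Ann. Appl. Probab.*, vol. 32, 2022.

[12] Z. Artstein and V. Gaitsgory, "The value function of singularly perturbed control systems," *Appl. Math. Optim.*, vol. 41, 2000.

[13] B. Ata, J. M. Harrison and L. A. Shepp, "Drift rate control of a Brownian processing system," *Ann. Appl. Probab.*, vol. 15, 2005.

[14] E. E. Bomberger, "A dynamic programming approach to a lot size scheduling problem," *Manage. Sci.*, vol. 12, 1966.

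[15] G. Dobson, "The economic lot-scheduling problem: Achieving feasibility using time-varying lot sizes," *Oper. Res.*, vol. 35, 1987.

[16] G. Gallego and R. Roundy, "The economic lot scheduling problem with finite backorder costs," *Naval Res. Logist.*, vol. 39, 1992.

[17] D. L. Burkholder, "Distribution function inequalities for martingales," *Ann. Probab.*, vol. 1, 1973.

[18] M. Sion, "On general minimax theorems," *Pacific J. Math.*, vol. 8, 1958.

## APPENDIX

We use two standard results. First, a martingale $M$ starting at zero, with differences $\Delta_j$, satisfies [17]

$$\mathbb E\sup|M|^4\le C\,\mathbb E\Big(\sum_j\mathbb E[\Delta_j^2\mid\mathcal F_{j-1}]\Big)^2+C\sum_j\mathbb E\Delta_j^4.\tag{6}$$

Second, the infimum and maximum can be exchanged for a continuous convex-concave function on a product of convex sets, when the maximizing variable ranges over a compact set [18].

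### A. Useful Results on Cycles

**Lemma 2.**

1. *Let $z,z'$ have the same level, and let $i,j$ be products. Some schedule leads from $(z,i)$ to $(z',j)$ in time at most $|z-z'|/\min_l\rho_l$, with at most $N^2$ changeovers.*
2. *The infimum defining $H(w,p)$ can be restricted to cycles that start at $we_1$ with product 1.*
3. *There are cycles starting at $0$ with product 1 that have arbitrarily small $\beta$.*
4. *The function $H$ is continuous, $L$-Lipschitz in $w$, and concave and nondecreasing in $p$. Moreover, $H(w,p)\ge\max(h_*w,-b_*w)$.*

*Proof:* For part 1, put $\kappa=\max_l(z_l-z_l')/\rho_l$. Take a walk in $\mathcal E$ from $i$ to $j$ through all products, with at most $N^2$ arcs. Give product $l$ total time $\kappa\rho_l+z_l'-z_l\ge0$. The duration is $\kappa$, and the path ends at $z'$.

For part 2, travel from $(we_1,1)$ to a given cycle, repeat that cycle many times, and return.

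For part 3, take a closed walk through all products, give product $l$ time $\rho_l\tau$, and let $\tau$ grow.

For part 4, translating cycles along $e_1$ gives the Lipschitz bound. In $p$, the function $H$ is an infimum of nondecreasing affine functions. It is therefore concave, nondecreasing and continuous, including at $p=0$. The lower bound holds pointwise for $h$. ∎

By part 3, $H(w,p)\le C_0+L|w|+p/2$ for some $C_0$. Multiply (3) by $e^{w/(2a)}$ and integrate over $(-\infty,0]$. This shows that every feasible $\gamma$ is at most $C_0+2aL$. Since $0$ is feasible, $0\le g^*<\infty$.

### B. The Proof of Theorem 1

The upper bound follows from Theorem 5. For the lower bound, fix $\gamma<g^*$.

Mollify a function satisfying (3) for a larger feasible number. By Jensen's inequality and Lemma 2(4), we obtain a smooth, compactly supported $p\ge0$ that satisfies (3) for $\gamma$. Put

$$V(w)=\int_w^\infty p(y)\,dy .$$

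This function is bounded and nonincreasing.

Since $k^\delta_{ij}\ge(1-o(1))k_{ij}$, we may replace $k^\delta$ by $k$ in (2). It suffices to consider policies with $\delta J_\delta(\pi)\le\gamma$. Write

$$\langle Y\rangle=\frac1t\int_0^t\mathbb EY(u)\,du .$$

Fix $T,Q\ge1$. Below, $C$ is independent of $T$, $Q$, $\delta$ and the policy. The notation $o(1)$ refers to $t\to\infty$ followed by $\delta\to0$, uniformly over these policies.

*Step 1: The noise.* We use the following notation, in scaled units.

- $P_i(u)$ is the time spent producing $i$, and $U(u)=u-\sum_iP_i(u)$.
- $n_i(u)$ is the number of units of $i$ started, and $v_{ij}$ are their unscaled production times.
- $\nu_i(u)$ is the remaining production time of a unit of $i$ in progress, or zero if there is none.
- $\mathcal F_u$ is the information allowed in Definition 1.

Define

$$M_i(u)=\delta\sum_{j\le n_i(u)}(m_i-v_{ij})-\delta m_i\,\Xi_{0,i}\big((1-\delta)u/\delta\big),$$

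$$z(u)=P(u)-(1-\delta)\rho u+M(u).$$

Then $|x-z|\le|\nu|+C\delta$. With $w=\sum_iz_i$ and $M_\Sigma=\sum_iM_i$, we have

$$w(u)=\delta u-U(u)+M_\Sigma(u).\tag{7}$$

A unit with production time $v$ contributes at most $(\delta v)^2/2$ to the integral of $|\nu|$. The expected number of units started by time $t$ is $O(1+t/\delta)$. Hence $\langle|\nu|\rangle\le C\delta$ for large $t$, and the cost bound gives $\langle|z|\rangle\le C$.

Integrate the expectation of (7) over $[t,2t]$. Since $U$ is nondecreasing, this gives

$$\mathbb EU(t)\le2\delta t\quad\text{for all large }t.\tag{8}$$

Let $\Delta$ denote an increment over $[u,u+T]$. The number of units of each product started in this window is at most one plus a renewal count over time $T/\delta$. Thus (1) and (6) give

$$\mathbb E\sup_{s\le T}|M(u+s)-M(u)|^4\le C_T\delta^2,\qquad|\mathbb E[\Delta M\mid\mathcal F_u]|\le C\delta.\tag{9}$$

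The production part of $M$ remains a martingale when we condition on the entire demand path. Its increment is therefore conditionally uncorrelated with the demand part. Its conditional variance is $\delta^2\sum_i\varsigma_i^2\,\mathbb E[\Delta n_i\mid\mathcal F_u]$, and Wald's identity gives

$$\delta m_i\,\mathbb E[\Delta n_i\mid\mathcal F_u]=\mathbb E[\Delta P_i+\Delta\nu_i\mid\mathcal F_u].$$

Substituting $\Delta P_i=\Delta z_i+(1-\delta)\rho_iT-\Delta M_i$ and using (1), we obtain

$$\big|\mathbb E[(\Delta M_\Sigma)^2\mid\mathcal F_u]-\delta\sigma^2T\big|\le C\delta\,\mathbb E\big[|\Delta z|+|\Delta\nu|\,\big|\,\mathcal F_u\big]+C_T\delta^{3/2}.$$

Now $\langle|\Delta z|+|\Delta\nu|\rangle\le C$. Taylor's formula therefore yields

$$\delta^{-1}\big\langle V(w+\delta T+\Delta M_\Sigma)-V(w)\big\rangle\ge-T\langle p(w)+ap'(w)\rangle-C-o(1).\tag{10}$$

*Step 2: The price of lost time.* Put $\eta=\delta^{1/4}$. Let $G(u)$ be the event that

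$$\Delta U\le\eta,\qquad\sup_{s\le T}|M(u+s)-M(u)|\le\eta,\qquad|z(u)|,\ |z(u+T)|\le Q.$$

By (8), (9) and Markov's inequality,

$$\langle\mathbf 1_{G^c}\rangle\le C/Q+o(1).$$

Put $q=(p(w(u))-3\eta\|p'\|_\infty)^+$. For small $\delta$, equation (7) and the monotonicity of $V$ give

$$V(w(u+T))\ge V(w(u)+\delta T+\Delta M_\Sigma)+\mathbf 1_G\,q\,\Delta U .$$

Since $V$ is bounded, $\langle V(w(u+T))-V(w(u))\rangle\to0$ as $t\to\infty$. Combining this with (10),

$$\langle\mathbf 1_G\,q\,\Delta U/\delta\rangle\le T\langle p(w)+ap'(w)\rangle+C+o(1).\tag{11}$$

*Step 3: Closing a window into a cycle.* Assign each instant of the window to the product for which the machine is set up, or is being set up. This defines a schedule starting at $z(u)$. On $G$, its path stays within $C\eta$ of the actual path $z$.

At most one changeover begun in the window is unfinished at its end. The setup times of the schedule therefore sum to at most $\Delta U/\delta+C$.

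Close the schedule using Lemma 2(1). The added part has duration at most $CQ$, cost at most $CQ^2$, and total setup time at most $C$. The result is a cycle of level $w(u)$ and duration at least $T$.

Let $\mathcal C(u)$ be the integral of $h(z)$ over the window plus its setup costs. The function $H$ is nonnegative and uniformly continuous on compact sets. Hence, on $G$,

$$
\begin{aligned}
\mathcal C+q\,\Delta U/\delta&\ge T\,H(w,p(w))-CQ^2-o(1)\\
&\ge T\big(\gamma+p(w)+ap'(w)\big)-CQ^2-o(1).
\end{aligned}
$$

Multiply by $\mathbf 1_G$, average, and use (11). Since $\mathcal C\ge0$ and $p+ap'$ is bounded,

$$T\,\delta J_\delta(\pi)+o(1)\ge\langle\mathcal C\rangle\ge T\gamma-CT/Q-CQ^2-o(1).$$

Divide by $T$. Then let $\delta\to0$, $T\to\infty$, $Q\to\infty$ and $\gamma\uparrow g^*$, in this order. ∎

### C. The Proof of Corollary 1

Take $\gamma<g^*$ and the bounded function $V$ of Appendix B. Idling cannot decrease $V(W)$, and the remaining drift of $V(W)$ is $-p+\beta_tp-ap'$. By (3), this drift is at least $\gamma-c_t$. Itô's formula shows that every control has average cost at least $\gamma$.

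For $\gamma>g^*$, use the cycles $\Gamma(W)$ of Lemma 1 and reflect $W$ at $w^*$. The drift is bounded, so this diffusion exists in the weak sense. The corresponding function $V=\int_w^\infty p$ is nonnegative, and $V'(w^*)=0$. Itô's formula and Lemma 1(3) bound the average cost by $\gamma$.

If setup times vanish, $H$ does not depend on $p$. Multiply (3) by $e^{w/a}$ and integrate up to an arbitrary point. This bounds every feasible $\gamma$ by the right side of (4). Applying the same integration to Lemma 1(3), up to $w^*$, gives the reverse bound. ∎

### D. The Proof of Theorem 2

For $r\in(0,\infty)^N$, define

$$\Phi(w,r)=\max_\theta\Big\{\theta w+\sum_i\frac{r_i}{\rho_i}A_i(\theta)\Big\}.$$

**Lemma 3.** *Consider a cycle of level $w$ with $f_i$ changeovers into product $i$ per unit time, and put $r_i=\rho_i/f_i$. Its average inventory cost is at least $\Phi(w,r)$.*

*Moreover, $\Phi(w,r)$ is the minimum of $\mathbb Eh(Z)$ over vectors $Z$ with $\sum_i\mathbb EZ_i=w$, in which each $Z_i$ is uniform on an interval of length $(1-\rho_i)r_i$.*

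*Proof:* The coordinate $z_i$ rises at speed $1-\rho_i$ and falls at speed $\rho_i$. In a cycle of duration $\tau$, it has at most $f_i\tau$ rising pieces and at most $f_i\tau$ falling pieces. Its occupation density is therefore at most

$$f_i\Big(\frac1{1-\rho_i}+\frac1{\rho_i}\Big)=\frac1{(1-\rho_i)r_i}.$$

Under this bound, the mean of $(h_i-\theta)z_i^++(b_i+\theta)z_i^-$ is minimized by the uniform density on a sublevel interval. The minimum is $r_iA_i(\theta)/\rho_i$. Summing over $i$ and adding $\theta w$ proves the first claim.

For the second claim, the cost of a uniform $Z_i$ is a finite convex function $\varphi_i$ of its mean $\mu_i$. The same calculation gives

$$\inf_{\mu_i}\big(\varphi_i(\mu_i)-\theta\mu_i\big)=r_iA_i(\theta)/\rho_i\qquad\text{for }-b_i\le\theta\le h_i .$$

Outside this interval the infimum is $-\infty$. Lagrange duality for the single constraint $\sum_i\mu_i=w$ gives $\Phi(w,r)$. ∎

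On a ring, all the frequencies $f_i$ have a common value $1/\tau$. Lemma 3 gives

$$H(w,p)\ge\inf_{\tau>0}\big\{\Phi(w,\tau\rho)+(k+ps)/\tau\big\}.$$

In a single-round cycle of duration $\tau$, each $z_i$ is uniform on an interval of length $\rho_i(1-\rho_i)\tau$. Translation realizes any means with sum $w$. Hence equality holds. Exchanging the infimum and the maximum gives (5).

For $N=2$, the complete graph is a ring. For a complete graph with $k_{ij}=k_j$ and $s_{ij}=s_j$, Lemma 3 and the same exchange give

$$H(w,p)\ge\inf_r\Big\{\Phi(w,r)+\sum_i\frac{\rho_i(k_i+ps_i)}{r_i}\Big\}=H^{\rm ind}(w,p).\tag{12}$$

For identical products, the right side equals (5), which is achieved on a ring. ∎

### E. The Proof of Theorem 4

The lower bound follows from (12). For the upper bound, we turn prescribed run lengths into a cycle by staggering the products at random.

**Lemma 4.** *Suppose the frequencies $f_i=\rho_i/r_i$ are rational. Some cycle of level $w$ changes to product $i$ at frequency at most $f_i$, for every $i$, and has average inventory cost at most $\Phi(w,r)+L\|r\|_2$.*

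*Proof:* Choose independent uniform phases $\phi_i\in[0,1)$. Put $t_{in}=(n+\phi_i)/f_i$ for $n\in\mathbb Z$. These times are almost surely distinct.

Let $z_i^0$ be the inventory obtained by running product $i$ for time $r_i$ centered at each $t_{in}$, ignoring conflicts. By Lemma 3, we can choose the means of the $z_i^0$ to have sum $w$ and total inventory cost $\Phi(w,r)$.

Write $\{\cdot\}$ for the fractional part, and put

$$u_j(t)=r_j\big(\tfrac12-\{f_jt-\phi_j\}\big),\qquad\Lambda(t)=t+\sum_ju_j(t).$$

Since $\sum_jr_jf_j=1$, the function $\Lambda$ is a step function with a jump of size $r_i$ at $t_{in}$. Execute run $(i,n)$ during $[\Lambda(t_{in}-),\Lambda(t_{in})]$. These intervals tile the line periodically, so they define a cycle, after merging consecutive runs of the same product.

Run $(i,n)$ has been displaced by

$$S_{in}=\sum_{j\ne i}u_j(t_{in}).$$

Given $\phi_i$, this is a sum of independent centered uniform variables. Thus $\mathbb E|S_{in}|\le\|r\|_2/\sqrt{12}$.

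Displacing the run changes the inventory path by $r_i|S_{in}|$ in $L^1$. The expected time average of $|z-z^0|$ is therefore at most

$$\sum_if_ir_i\frac{\|r\|_2}{\sqrt{12}}=\frac{\|r\|_2}{\sqrt{12}}.$$

Fix phases that achieve this bound. The level of the resulting cycle differs from $w$ by at most the same amount. Translating it to level $w$ gives a total additional cost of at most $2L\|r\|_2/\sqrt{12}\le L\|r\|_2$. ∎

Fix any $r$, and put

$$\beta_0=\sum_i\frac{\rho_is_i}{r_i},\qquad\kappa_0=\sum_i\frac{\rho_ik_i}{r_i},\qquad\epsilon=\alpha^{1/3}.$$

Cap and stretch the run lengths by setting

$$r_i'=(1+\epsilon)\min(r_i,\epsilon^2|r|).$$

The hypothesis and the Cauchy–Schwarz inequality give

$$\sum_i\rho_is_i\le\alpha\Big(\sum_i\sqrt{\rho_is_i}\Big)^2\le\alpha\beta_0|r|.$$

Consequently,

$$\sum_i\frac{\rho_is_i}{r_i'}\le\frac1{1+\epsilon}\Big(\beta_0+\frac{\sum_i\rho_is_i}{\epsilon^2|r|}\Big)\le\beta_0 .$$

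In the same way, the setup cost rate is at most $\kappa_0$.

We have $0\le A_i(\theta)/\rho_i\le L/4$ and $A_i(0)/\rho_i\ge\ell/8$. It follows that

$$\Phi(w,r')\le\Phi(w,r)+\tfrac14L\epsilon|r|,\qquad\|r'\|_2\le2\epsilon|r|,\qquad|r|\le8\Phi(w,r)/\ell .$$

Apply Lemma 4 to $r'$, increased by an arbitrarily small amount to make the frequencies rational. With $\mu=1+18(L/\ell)\epsilon$, we obtain

$$H(w,p)\le\mu\big(\Phi(w,r)+\kappa_0\big)+p\beta_0 .$$

Taking the infimum over $r$ gives $H(w,p)\le\mu H^{\rm ind}(w,p/\mu)$. If $p$ makes $\gamma$ feasible for $H$, then $p/\mu$ makes $\gamma/\mu$ feasible for $H^{\rm ind}$. ∎

### F. The Proof of Lemma 1

Choose $\gamma_0\in(g^*,\gamma)$ and $\eta\in(0,1)$ with $(1-\eta)\gamma_0>g^*$.

By Lemma 2(3), there is a cycle $\Gamma_0$ starting at $(0,1)$ with setup rate $\beta_0\le\eta/2$. Let $c_0$ be its cost rate. Its translate by $we_1$, for $w\le0$, has cost rate at most $c_0+b_*|w|$.

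Let $p_0(w)=b_*|w|/(1-\beta_0)+C_1$ be the affine solution on $w\le0$ of

$$ap_0'+p_0+\gamma_0=c_0+b_*|w|+\beta_0p_0.\tag{13}$$

Since $(1-\eta)/(1-\beta_0)<1$, we can choose $R$ so large that

$$p_0(-R)>0,\qquad(1-\eta)p_0(-R)+\gamma_0<b_*R.\tag{14}$$

Starting from $p(-R)=p_0(-R)$, solve

$$ap'+p+\gamma_0=H(w,p)\tag{15}$$

to the right, for as long as $p>0$. A solution exists by continuity of $H$. It cannot blow up, because $H$ has at most linear growth.

We claim that $p$ reaches zero by $R_1=\gamma_0/h_*$. Suppose it does not, and put $q=(1-\eta)p$ on $[-R,R_1]$. Concavity and nonnegativity of $H$ give

$$aq'+q+(1-\eta)\gamma_0\le H(w,q).\tag{16}$$

Extend $q$ to the left by a linear ramp down to zero. If the ramp is long enough, (14) and $H\ge b_*R$ preserve (16). Extend it to the right with slope $-q(R_1)/a$ until it reaches zero. There $aq'+q\le0$ and $H\ge\gamma_0$, so (16) again holds. Set $q=0$ beyond the two ramps. This makes $(1-\eta)\gamma_0$ feasible, a contradiction.

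Let $w_0$ be the first zero of $p$. Its left derivative there is nonpositive, so $H(w_0,0)\le\gamma_0$. Let $w_1\ge w_0$ be the first point with $H(w_1,0)=\gamma_0$.

Extend $p$ by $p_0$ on the left and by zero on the right. The result is Lipschitz. By (13) and (15), it satisfies

$$ap'+p+\gamma_0\ge H(w,p)\quad\text{a.e. on }(-\infty,w_1].$$

Convolve $p$ with a smooth symmetric probability density supported on $[-\epsilon,\epsilon]$, and put $w^*=w_1+\epsilon$. For small $\epsilon$, properties 1 and 4 hold. Uniform continuity of $H$ on compact sets also gives

$$ap'+p+\gamma>H(w,p)\quad\text{on }[-R-1,w^*].$$

At each point of this interval, Lemma 2(2) provides a cycle that satisfies property 3 strictly. Its translates work in a neighborhood of that point, so finitely many cycles suffice.

For $w<-R-1$, the convolution leaves $p_0$ unchanged. There, the translates of $\Gamma_0$ satisfy property 3 by (13). ∎

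### G. The Proof of Theorem 5

Let $V(w)=\int_w^\infty p$, with $p$ from Lemma 1. Then $V\ge0$, its second and third derivatives are bounded, and $V(w)=V(\bar w)$.

Constants $C$ may depend on the table and on $T$. Constants $C'$ do not depend on $T$. Neither depends on $\delta$. Since $c(w)\ge\ell|w|$, we have

$$1+|w|+p(w)\le C'(1+c(w))\qquad(w\le w^*).\tag{17}$$

*Step 1: One epoch.* Condition on the history at the start of an epoch. Let $\tau,c,\beta$ belong to $\Gamma(\bar w)$, and let $\Theta$ be the actual duration of the epoch.

The amount of product $i$ produced, in scaled work units, is

$$P_i=\rho_i(\tau+\kappa)-y_i+O(\delta),\qquad\kappa+\iota+|y|\le C|d|.$$

Hence

$$\bar\Theta:=\mathbb E\Theta=\iota+\delta\beta\tau+\sum_iP_i=\tau+O(|d|+\delta),$$

$$\operatorname{Var}\Theta=\delta\tau\sum_i\lambda_i\varsigma_i^2+O\big(\delta(|d|+\delta)\big).$$

The lots are fixed at the start of the epoch, so $\Theta$ is conditionally independent of the demand. Write the demand for product $i$ during the epoch as $(1-\delta)\rho_i\Theta+\chi_i$.

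Let $x^+$ be the state at the end of the epoch, and put $\xi=x^+-\bar we_1$. The correction in Step 3 of the algorithm cancels $d$, leaving

$$\xi_i=-(1-\delta)\rho_i(\Theta-\bar\Theta)-\chi_i+O\big(\delta(1+|d|)\big).$$

By (1) and (6),

$$\mathbb E|\xi|^4\le C\delta^2(1+|d|^4).\tag{18}$$

The sum $\zeta=\sum_i\xi_i$ satisfies the exact identity

$$\zeta=\delta(\bar\Theta-\beta\tau)-(1-\delta)(\Theta-\bar\Theta)-\sum_i\chi_i .$$

Applying (1) conditionally on $\Theta$ gives

$$\big|\mathbb E\zeta/\delta-(1-\beta)\tau\big|\le C'+C(|d|+\delta),$$

$$\big|\mathbb E\zeta^2/\delta-\sigma^2\tau\big|\le C(|d|+\sqrt\delta+|d|^3).$$

Define the error term

$$e=(1+|\bar w|)(|d|+\sqrt\delta)+|d|^3 .$$

Taylor's formula, (18) and Lemma 1(3) now yield

$$c\tau+\delta^{-1}\mathbb E\big[V(\bar w+\zeta)-V(\bar w)\big]\le\gamma\tau+C'p(\bar w)+Ce.\tag{19}$$

Next we compare the actual cost with $c\tau$. There are boundedly many lots, and each starts within $C(|d|+\sqrt\delta)$ of its planned time in $L^2$. By Doob's inequality and (1), the same bound holds for the maximal distance between $x$ and the planned path, held constant after time $\tau$. Since $h$ is Lipschitz,

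$$\mathbb E[\text{epoch cost}]\le c\tau+Ce+C|k^\delta-k|.\tag{20}$$

*Step 2: The errors do not accumulate.* The quantities for the next epoch satisfy $|d^+|\le2|\xi|$ and $|\bar w^+-\bar w|\le|\xi|$. Therefore (18) implies

$$\mathbb Ee^+\le C\sqrt\delta\,(1+|\bar w|+e).\tag{21}$$

Index the epochs by $j\ge0$, and let $K$ be the number started by time $t$. The event $\{j<K\}$ is known at the start of epoch $j$. We may therefore sum the conditional estimates over $j<K$, first truncating $K$ at a fixed integer and then using monotone convergence. Put

$$S_c=\mathbb E\sum_{j<K}c_j\tau_j,\qquad S_\tau=\mathbb E\sum_{j<K}\tau_j .$$

For small $\delta$, (17) and (21) give

$$\mathbb E\sum_{j<K}e_j\le C\sqrt\delta\,(S_c+S_\tau)+C.$$

Sum (19), using (17), $V\ge0$ and $\tau_j\ge T$. This gives

$$S_c\le\gamma S_\tau+\big(C'/T+C\sqrt\delta\big)(S_c+S_\tau)+C/\delta.\tag{22}$$

Finally, let $\tau_{\max}$ be the largest duration in the table. An epoch contains at least the production prescribed by its uncorrected cycle. Thus the conditional mean of $\min(\Theta_j,\tau_{\max})$ is at least $(1-C\sqrt\delta)\tau_j$. The sum of these truncated durations over $j<K$ is at most $t+\tau_{\max}$. Hence

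$$(1-C\sqrt\delta)S_\tau\le t+\tau_{\max}.$$

The cost incurred by time $t$ is at most the cost of the first $K$ epochs. Combine the last bound with (20) and (22), divide by $t$, and let $t\to\infty$ and then $\delta\to0$. For all large $T$, we obtain

$$\limsup_{\delta\downarrow0}\delta J_\delta(\pi)\le\gamma+C'/T .\qquad\blacksquare$$
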